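# Layered Rayleigh relay networks: capacity within six bits per user at every depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niesen, Nazer and Whiting approximated the sum capacity of a Rayleigh-fading relay network with $K$ nodes per layer to within $7K^3+5K\log_2K$ bits, independently of the depth. We reduce the gap to less than $6K$ bits, for every depth and power. We also show that a loss of order $K$ from the cut-set value is unavoidable. The scheme uses three hops of linear relaying to exchange the node and time indices of the signal. Finally, we determine the single-layer computation capacity to within $O(K\log\log K)$. It is smaller than the network capacity by order $K\log K$, so decoding at every layer cannot give a linear gap.

## 1. Model and results

Rates are in nats unless stated otherwise.

We use the model of [1]. Layers $0,\dots,D$ each contain $K\ge2$ single-antenna nodes. Hop $d$, from layer $d-1$ to layer $d$, is
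$$y^{(d)}[t]=H^{(d)}[t]\,x^{(d-1)}[t]+z^{(d)}[t].$$
The noise is white, meaning that its entries are i.i.d. $\mathcal{CN}(0,1)$. Each matrix $H^{(d)}[t]$ has i.i.d. $\mathcal{CN}(0,1)$ entries; call this law $\mu$. The matrix processes are stationary, ergodic and independent across hops, and all nodes know their current values.

Each node has energy at most $TP$ in a block of length $T$. A relay maps its received block to a transmitted block. The nodes of layer $0$ hold independent uniform messages $W_1,\dots,W_K$. The destination sees all outputs of layer $D$ and must decode all messages. The sum capacity is $C^{(D)}(P)$.

For a single hop, the *computation sum capacity* $C_{\rm comp}(P)$ is the supremum of the sum rates at which each receiver can reliably decode a deterministic function of the messages, where the $K$ functions together determine the messages.

The benchmark is the cut-set value without power control,
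$$C_0(P)=\mathbb E\ln\det(I+PHH^\dagger),\qquad H\sim\mu .$$
It satisfies $K\ln(KP/e)\le C_0\le K\ln(1+KP)$, and it is achievable when $D=1$.

### Previous results

To my knowledge, the best previous bounds are the following.

- Niesen, Nazer and Whiting [1] showed that for $P\ge1$, both $C^{(D)}$ and $C_{\rm comp}$ lie between $K\log_2P-7K^3$ and $K\log_2P+5K\log_2K$ bits.
- Kolte, Özgür and El Gamal [2] proved $C^{(D)}\ge C_0-K\ln D-K$ for fading that is i.i.d. in time. Their scheme needs channel knowledge only at the destination.
- Wu and Özgür [3], using a tensorization argument of Courtade and Özgür, showed that some Gaussian networks have a cut-set gap linear in the number of nodes. Those networks are specially constructed and are not the ones considered here.

Thus the known approximation gap was of order $\min\{K^3,\ K(1+\ln D)\}$.

### New results

**Theorem 1.** For all $K\ge2$, $D\ge1$ and $P>0$,
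$$C_0(P)-3.15K\le C^{(D)}(P)\le C_0(P)+K .$$
The gap is less than $6K$ bits. For $P\ge1$, also $C^{(D)}(P)\le C_0(P)+2\sqrt K$.

**Theorem 2.** There are absolute constants $\delta>0$ and $K_0$ such that
$$C^{(D)}(P)\le C_0(P)-\delta K$$
for all $K\ge K_0$, $D\ge2$ and $P\ge1$. Hence $C_0-C^{(D)}=\Theta(K)$, uniformly in this range.

**Theorem 3.** For all $K\ge2$ and $P\ge1$,
$$K\ln(2^{-20}P)\le C_{\rm comp}(P)\le K\ln(P+2)+K\ln(1+\ln K).$$

Theorems 1 and 3 improve both sides of both theorems of [1], for every $K\ge2$. The lower bound in Theorem 1 exceeds that of [2] whenever $D\ge9$. For $P\ge1$ the two theorems also give
$$C^{(D)}-C_{\rm comp}\ge K\ln\frac{K}{1+\ln K}-5.25K .$$
So no scheme whose first-layer relays reliably decode jointly invertible functions, as in [1], can come within $O(K)$ of capacity.

Like [1], our schemes rely on the fading law, channel knowledge at the relays, and long delays. We do not close the remaining $K\ln\ln K$ gap in Theorem 3.

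## 2. Preliminaries

For $H\sim\mu$, the squared distance from one column to the span of $K-j$ other columns has the law $\mathrm{Gamma}(j)$. Hence, with $\psi$ the digamma function,
$$\mathbb E\ln\det H^\dagger H=\sum_{j=1}^K\psi(j)=K\psi(K+1)-K\ge K\ln K-K.$$
If $\lambda$ is a uniformly chosen eigenvalue of $H^\dagger H$, then
$$\mathbb E\lambda=K,\qquad \mathbb E\ln\lambda\ge\ln K-1,\qquad C_0(P)=K\,\mathbb E\ln(1+P\lambda).\tag{1}$$
These give the bounds on $C_0$ stated above. We also use the standard operator-norm estimate $\mathbb E\|H\|=O(\sqrt K)$.

Codes may use common and private randomness, since a best realization can be fixed afterwards. In particular, the destination can simulate an extra hop, so
$$C^{(D+1)}\le C^{(D)}.\tag{2}$$
In all converse arguments, information quantities are conditioned on the entire fading realization.

**Lemma 1.** The input and output blocks $X,Y$ of any hop satisfy $I(X;Y)\le T(C_0+K)$. If $P\ge1$, they also satisfy $I(X;Y)\le T(C_0+2\sqrt K)$.

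*Proof.* Let $Q_t$ be the second-moment matrix of $x[t]$ given the fading. Then
$$I(X;Y)\le\sum_t\mathbb E\ln\det(I+H[t]Q_tH[t]^\dagger),\qquad \sum_t\mathbb E\operatorname{tr}Q_t\le TKP.$$
Put $M=I-(I+PH^\dagger H)^{-1}$, so $0\preceq M\preceq I$. Concavity in $Q$ gives
$$\ln\det(I+HQH^\dagger)\le\ln\det(I+PHH^\dagger)+\operatorname{tr}\big(M(Q/P-I)\big).$$
Therefore $I(X;Y)/T\le C_0+\mathbb E\operatorname{tr}(I+PH^\dagger H)^{-1}\le C_0+K$.

Now let $P\ge1$, and delete $j=\lceil\sqrt K\rceil$ columns of $H$ to get $H_1$. Each diagonal entry of $(H_1^\dagger H_1)^{-1}$ is the reciprocal of a $\mathrm{Gamma}(j+1)$ variable and has mean $1/j$. By eigenvalue interlacing,
$$\mathbb E\operatorname{tr}(I+PH^\dagger H)^{-1}\le j+(K-j)/j\le2\sqrt K.\qquad∎$$

Lemma 1 and Fano's inequality prove the upper bounds in Theorem 1.

### Choosing the channel matrices in advance

The next lemma is a form of ergodic channel matching [1, 4, 5].

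Let $(G_{d,\ell})_{d\le D,\,\ell\le L}$ be a bounded random array of matrices, with arbitrary dependence. Assume that the law of each $G_{d,\ell}$ is at most $(1+\eta)\mu$, where $\eta>0$. In the *scheduled network*, $n$ independent copies of the array are drawn and revealed to all nodes in advance. Hop $d$ has $nL$ slots, with these matrices as its channels. We call each copy a *frame*.

**Lemma 2.** Suppose the scheduled network has codes of power $P$ and sum rate at least $R$, with error probability at most $e^{-cn}$ for some $c>0$ and all large $n$. Then every sum rate below $R/(1+2\eta)$ is achievable for the same task in the actual network.

*Proof.* Cover the support of the matrices by finitely many disjoint grid cubes of diameter at most $\tau$. Each cube has positive $\mu$-measure. Use $T=(1+2\eta+o(1))nL$ actual slots.

Each node first computes its $nL$ scheduled symbols. An actual slot is assigned to the first unserved scheduled slot whose matrix lies in the same cube. If there is none, the slot is idle. This rule is causal. By the ergodic theorem and the law of large numbers, all scheduled slots are served with probability tending to one.

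On that event, the code runs on a scheduled network whose matrices are perturbed by at most $\tau$ in norm. For the analysis, set the perturbation to zero off that event. By the chain rule and the power constraint, the relative entropy of the perturbed experiment with respect to the unperturbed one is at most $DKnLP\tau^2$. Data processing, applied to the error indicator, bounds the perturbed error probability by
$$\frac{DKnLP\tau^2+\ln2}{cn}.$$
The constant $c$ does not depend on $\tau$. Choose $\tau$ small and then $n$ large. ∎

## 3. The lower bound in Theorem 1

We prove a statement in which the receivers do not cooperate.

**Proposition.** Over three hops, every source can reliably send an independent message to every node of layer $3$. The $K^2$ messages have equal rates, and their sum can be any positive number below $C_0(P)-3.15K$.

This implies the theorem. Each node of layer $3$ uses its $K$ decoded messages as its $K$ outgoing messages for the next three hops, and so on. The union bound handles all depths divisible by three, and (2) handles the others.

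If $KP\le20$, then $C_0\le K\ln21<3.15K$ and there is nothing to prove. Otherwise fix $p<P$ with $Kp\ge20$, and put $g^2=p/(1+Kp)$.

### 3.1 Three hops transpose the signal

A frame has $L=K$ slots. Write the signals of a layer as a $K\times K$ matrix, with rows indexed by nodes and columns by slots, both in $\mathbb Z_K$. Right multiplication by a matrix is then an operation that each node can perform alone.

Define two permutations of matrix entries:
$$(\mathcal RM)_{j,\ell}=M_{j,\ell-j},\qquad(\mathcal CM)_{j,\ell}=M_{\ell-j,\ell}.$$
Applying $\mathcal R$, $\mathcal C$ and $\mathcal R^{-1}$ in turn moves an entry along
$$(a,b)\to(a,a+b)\to(b,a+b)\to(b,a).$$
This is the familiar swap of two registers by three controlled additions. Thus
$$\mathcal R^{-1}\mathcal C\mathcal RM=M^{\mathsf T}.\tag{3}$$
The map $\mathcal C$ multiplies column $\ell$ by a permutation matrix $\Pi_\ell$. The map $\mathcal R$ commutes with left multiplication by diagonal matrices.

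Let $\omega=e^{2\pi i/K}$, $F=(\omega^{j\ell}/\sqrt K)_{j,\ell}$ and $\Omega=\operatorname{diag}(\omega^j)$. Let $\mathcal D$ multiply column $\ell$ by $\Omega^\ell$. Fourier inversion gives
$$\mathcal R^{\pm1}M=\mathcal D^{\pm1}(MF)\,F^\dagger.\tag{4}$$

The *state* $S$ of a frame consists of seven independent matrices:

- Haar-distributed unitary matrices $U_0,U_1,U_2,U_3$;
- diagonal matrices $\Sigma_1,\Sigma_2,\Sigma_3$, each listing the singular values of a sample from $\mu$ in uniformly random order.

Schedule the channels
$$G_{1,\ell}=U_1\Omega^\ell\Sigma_1U_0^\dagger,\qquad
G_{2,\ell}=U_2\Pi_\ell\Sigma_2U_1^\dagger,\qquad
G_{3,\ell}=U_3\Sigma_3\Omega^{-\ell}U_2^\dagger .$$
Each has law $\mu$, by unitary invariance. Matching singular vectors across hops is an idea of Jeon, Chung and Jafar [5], who neutralize interference using $K$ hops.

Let $X$ be the matrix of source symbols, and let $Y_d,Z_d$ be the output and noise of hop $d$. The sources send $XF$. Layer 1 sends $gY_1F^\dagger$, layer 2 sends $gY_2F$, and layer 3 forms $Y=Y_3F^\dagger$.

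Define
$$N_1=\mathcal R^{-1}(U_1^\dagger Z_1F^\dagger),\qquad N_2=(\mathcal C\mathcal R)^{-1}(U_2^\dagger Z_2),\qquad N_3=(Z_3F^\dagger)^{\mathsf T}.$$
These are white, mutually independent, and independent of $(S,X)$. Put
$$M_1=\Sigma_1U_0^\dagger X+N_1,\qquad M_2=g\Sigma_2M_1+N_2,\qquad A=U_3\Sigma_3 .$$
Equations (3) and (4) give, hop by hop,
$$Y_1F^\dagger=U_1\mathcal RM_1,\qquad Y_2=U_2\,\mathcal C\mathcal RM_2,\qquad Y=gAM_2^{\mathsf T}+N_3^{\mathsf T}.$$

Set $V=XA^{\mathsf T}$. Its row $V_{k\cdot}$ is controlled by source $k$ alone. Receiver $m$ holds column $m$ of $Y^{\mathsf T}$, which is
$$y_m=g^2\Sigma_2\Sigma_1U_0^\dagger V_{\cdot m}+\nu_m .\tag{5}$$
Given $S$, the noise $\nu_m$ is Gaussian and independent of $X$, with covariance
$$(1+g^2\alpha_m)I+g^4\alpha_m\Sigma_2^2,\qquad \alpha_m=\|A_{m\cdot}\|^2 .$$
Here $\alpha_m\sim\mathrm{Gamma}(K)$. So each source controls one row of $V$, and each receiver sees one column through its own $K\times K$ Gaussian channel.

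### 3.2 Power and rate

Let $X$ have i.i.d. $\mathcal{CN}(0,p)$ entries, independent of $S$. Every entry of $M_1$ has second moment $1+Kp$. Every entry of $M_2$ has second moment $g^2K(1+Kp)+1=1+Kp$. Since $U_d$ is Haar and independent of $M_d$, every transmitting node has expected power $p$.

We will achieve the sum rate
$$R^*=h(V_{k\cdot}\mid S)-h(V_{\cdot m}\mid y_m,S),$$
which does not depend on $k$ or $m$. First we bound it.

Given $S$, a row of $V$ has covariance $pAA^\dagger$, and column $m$ has covariance $p\alpha_mI$. Let $\lambda_d$ be the first diagonal entry of $\Sigma_d^2$, let $\alpha=\alpha_m$, and put
$$\theta=\frac{g^4\alpha\lambda_2}{1+g^2\alpha+g^4\alpha\lambda_2}\le1 .$$
Write $R^*=h(V_{k\cdot}|S)-h(V_{\cdot m}|S)+I(V_{\cdot m};y_m|S)$. By (5) and $1+\theta x\ge\theta(1+x)$,
$$
\begin{aligned}
R^*&=K\,\mathbb E\big[\ln\lambda_3-\ln\alpha+\ln(1+\theta p\lambda_1)\big]\\
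&\ge C_0(p)+K\,\mathbb E\big[\ln(g^4\lambda_2\lambda_3)-\ln(1+g^2\alpha+g^4\alpha\lambda_2)\big].
\end{aligned}
$$
Put $\gamma=Kg^2$, so that $\gamma^{-1}\le1.05$. The variables $\alpha$ and $\lambda_2$ are independent with mean $K$. Jensen's inequality and (1) give
$$R^*\ge C_0(p)-K\big[2+\ln(1+\gamma^{-1}+\gamma^{-2})\big]>C_0(p)-3.15K.\tag{6}$$

From now on, condition each $\Sigma_d$ on having its diagonal entries in $[1/\kappa,\kappa]$. As $\kappa\to\infty$, the value of $R^*$ and the expected powers converge to those above, by integrability. For large $\kappa$, all expected powers are therefore below $P$, and the schedule meets the hypotheses of Lemma 2 with $\eta$ as small as we wish.

### 3.3 Coding

We use Marton-type coding, in the random-binning form of Yassaee, Aref and Gohari [6]. We include a proof because Lemma 2 needs exponentially small errors.

**Lemma 3.** Let $Q=(Q_1,\dots,Q_s)$ be countably valued, with $\sum_q\Pr(Q=q)^{1/2}<\infty$, and let $\Xi$ be side information. Take $n$ i.i.d. copies of $(Q,\Xi)$. For each $j$, assign every possible sequence $Q_j^n$ independently and uniformly to one of $M=e^{n(r+o(1))}$ bins.

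(a) Suppose $|J|r<H(Q_J|\Xi)$ for all nonempty $J$. Then, up to exponentially small total variation, the vector of $s$ bin indices is uniform and independent of $\Xi^n$ and the bin maps.

(b) Suppose $|J|r>H(Q_J|Q_{J^c},\Xi)$ for all nonempty $J$. Then $Q^n$ can be recovered from the indices, the maps and $\Xi^n$ with exponentially small error probability.

*Proof.* Each information density $\imath=-\ln p(Q_J|\cdot)$ is nonnegative. By Jensen's inequality, $\mathbb Ee^{\imath/2}\le\sum_q\Pr(Q=q)^{1/2}$. So its empirical mean concentrates exponentially. Fix a sufficiently small $\zeta>0$.

(a) Discard the sequences for which $p(q_J^n|\xi^n)>e^{-n(|J|r+\zeta)}$ for some nonempty $J$. They have exponentially small probability. Fix $\xi^n$, and consider the remaining mass assigned to a given index vector. Its mean over the maps is the same for all index vectors.

Two sequences that agree in no component are binned independently. Pairs that agree exactly in the components $J\neq\emptyset$ contribute at most $M^{-2s+|J|}e^{-n(|J|r+\zeta)}$ to the variance. The standard deviation is therefore at most $M^{-s}e^{-n\zeta/2+o(n)}$. Sum over the $M^s$ index vectors.

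(b) Look for the unique sequence with the given indices such that $p(q_J^n|q_{J^c}^n,\xi^n)\ge e^{-n(|J|r-\zeta)}$ for every nonempty $J$. The true sequence fails this test with exponentially small probability. At most $e^{n(|J|r-\zeta)}$ sequences pass it and differ from the true one exactly in the components $J$. Each of them has the correct indices with probability $M^{-|J|}$. ∎

Fix $\Delta>0$ and write $V=\Delta(Q+\Theta)$. Here $Q$ has Gaussian-integer entries, and the real and imaginary parts of the entries of $\Theta$ lie in $[0,1)$. Put $\Xi=(S,\Theta)$. Since $S$ is bounded, $Q$ has Gaussian tails and Lemma 3 applies. The rows of $Q$ are independent given $\Xi$. Define
$$a=H(Q_{k\cdot}|\Xi),\qquad b=H(Q_{\cdot m}|y_m,\Xi).$$

We have $h(V_{k\cdot}/\Delta\mid S)=a+h(\Theta_{k\cdot}|S)$ and $h(\Theta_{k\cdot}|S)\le0$. Hence
$$a\ge h(V_{k\cdot}|S)-2K\ln\Delta .$$
Next, replace $\Theta$ by an independent uniform matrix $\Theta'$, and put $V'=\Delta(Q+\Theta')$. Then
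$$b\le H(Q_{\cdot m}|y_m,S)=h(V'_{\cdot m}|y_m,S)-2K\ln\Delta .$$
Bound this differential entropy by the cross-entropy against the conditional Gaussian density of $V_{\cdot m}$ given $(y_m,S)$. That density has uniformly bounded covariance and inverse covariance, and $\|V'-V\|=O(\Delta)$. The bound is thus $h(V_{\cdot m}|y_m,S)+O(\Delta)$. Consequently
$$a-b\ge R^*-O(\Delta).\tag{7}$$

Permuting the rows of $U_3$ permutes the columns of $V$. Permuting the rows of $U_0$ and $X$ together permutes the rows of $V$ and leaves $y_m$ unchanged. So $H(Q_{kJ}|\Xi)$ and $H(Q_{Jm}|y_m,\Xi)$ depend only on $|J|$. By submodularity they are concave in $|J|$, which gives
$$H(Q_{kJ}|\Xi)\ge\frac{|J|}{K}a,\qquad H(Q_{Jm}|Q_{J^cm},y_m,\Xi)\le\frac{|J|}{K}b.\tag{8}$$

Choose $r>0$ and $r'>b/K$ with $r+r'<a/K$. Over $n$ frames, bin each sequence $Q_{km}^n$ into a pair $(W_{km},B_{km})$ of rates $(r,r')$. In this i.i.d. experiment, three statements hold up to exponentially small errors.

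1. All the indices are uniform and independent of each other, of $\Xi^n$ and of the maps. This follows from (8), the conditional independence of the rows, and Lemma 3(a).
2. Receiver $m$ recovers $Q_{\cdot m}^n$, and hence $W_{\cdot m}$, from $(y_m^n,\Xi^n,B_{\cdot m})$. This follows from (8) and Lemma 3(b).
3. Every node meets its power constraint. Indeed, its frame energies are i.i.d., with mean below $KP$ and a finite exponential moment.

In the actual code, $\Xi^n$, the maps and independent uniform indices $B_{km}$ are common randomness. The $W_{km}$ are the messages. Source $k$ samples $Q_{k\cdot}^n$ from its conditional law given $(W_{k\cdot},B_{k\cdot},\Xi^n)$ and the maps. It then computes $X_{k\cdot}=V_{k\cdot}(A^{\mathsf T})^{-1}$ in each frame. A node stays silent if its conditional law is undefined or if it would violate its power constraint.

Since the rows are independent given $\Xi^n$, these separate samples have the correct joint conditional law. By statement 1, the code is exponentially close in total variation to the i.i.d. experiment. By statements 2 and 3, its error probability is exponentially small.

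The sum rate is $K^2nr/(nK)=Kr$, which can approach $a-b$. Apply Lemma 2, and let $\Delta\to0$, then $\kappa\to\infty$, then $p\to P$. Equations (6) and (7) prove the Proposition and Theorem 1. ∎

## 4. Converses beyond the cut-set bound

Let $X_k\in\mathbb C^T$ be the block sent by source $k$. Write the block received by first-layer node $m$ as $Y_m=S_m+Z_m$, where $S_m$ is noiseless.

For a set $J$ of $s$ sources, define
$$b[t]=\max_m\sum_{k\in J}|h_{mk}[t]|^2,\qquad \tilde Y[t]=\sqrt{b[t]}\,X_J[t]+\tilde Z[t],$$
where $\tilde Z$ is fresh white noise.

**Lemma 4.** From $(\tilde Y,W_{J^c})$ one can generate, for each $m$, a block $\tilde Y_m=S_m+\tilde Z_m$, where $\tilde Z_m$ is white and independent of all variables of the actual network. Moreover,
$$I(W_J;\tilde Y|W_{J^c})\le Ts\ln\big((P+2)\,\mathbb Eb\big).$$

*Proof.* At each time, form $b^{-1/2}H_{mJ}\tilde Y+H_{mJ^c}X_{J^c}$ and add independent Gaussian noise of variance $1-\|H_{mJ}\|^2/b$.

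The mutual information is at most $\sum_{t}\sum_{k\in J}\mathbb E\ln(1+b[t]q_k[t])$, where $q_k[t]$ is the input power given the fading. Write $\ln(1+bq)=\ln b+\ln(q+1/b)$ and apply Jensen's inequality to each term. Finally, $b$ is at least half of a $\mathrm{Gamma}(2)$ variable, so $\mathbb E[1/b]\le2$. ∎

### 4.1 The upper bound in Theorem 3

Take $J=\{k\}$. Then $\mathbb Eb=\sum_{j\le K}1/j\le1+\ln K$.

Given a computation code with error probability $\varepsilon$, apply decoder $m$ to $\tilde Y_m$. With probability at least $1-K\varepsilon$, all $K$ functions are correct, and they determine $W_k$. Fano's inequality and Lemma 4 bound the rate of source $k$ by $\ln\big((P+2)(1+\ln K)\big)$. Sum over $k$. ∎

Related broadcast-type bounds on computation rates appear in [7].

### 4.2 Proof of Theorem 2

We need a version of this simulation argument for relays that forward a little noise. We use Talagrand's inequality [8] in the following form: a law $\pi$ on $\mathbb C^T$ can be coupled with $\mathcal{CN}(0,I)$ so that the mean squared distance is at most $D(\pi\,\|\,\mathcal{CN}(0,I))$. Its use here follows ideas in [9, 10].

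**Lemma 5.** Let $S\in\mathbb C^T$ take finitely many values. Let $Y=S+Z$ with independent white noise $Z$, and let $S\to Y\to V$ be a Markov chain. Let $\tilde Y=S+\tilde Z$, with $\tilde Z$ white and independent of $(S,V)$. If $I(Y;V|S)=\epsilon T$, then
$$I(S;V)-I(\tilde Y;V)\le Tf(\epsilon),\qquad f(\epsilon)=3\epsilon^{1/3}+\epsilon^{2/3}.$$

*Proof.* The left side equals $I(S;V|\tilde Y)$. Since $I(S;\tilde Y)=I(S;Y)=I(S;V)+I(S;Y|V)$, it also equals $I(S;\tilde Y|V)-I(S;Y|V)$.

Apply Talagrand's inequality conditionally on $(S,V)$. This couples $Z$ and $\tilde Z$ so that $\xi=\tilde Y-Y$ satisfies $\mathbb E\|\xi\|^2\le\epsilon T$.

Let $N$ be fresh white noise, let $t>0$, and put $Y^+=Y+\sqrt tN$. Let $\varphi$ be the density of $Y^+$ given $V$, and put $u=\mathbb E[\sqrt tN\mid Y^+,V]$. For every $v\in\mathbb C^T$, Jensen's inequality gives
$$\frac{\varphi(Y^++v)}{\varphi(Y^+)}
=\mathbb E\Big[e^{-(\|v\|^2+2\operatorname{Re}\langle v,\sqrt tN\rangle)/t}\,\Big|\,Y^+,V\Big]
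\ge e^{-(\|v\|^2+2\operatorname{Re}\langle v,u\rangle)/t}.$$
Use the resulting pointwise inequality with $v=\xi$. Since $\mathbb E\|u\|^2\le tT$,
$$h(\tilde Y|V)\le h(\tilde Y+\sqrt tN|V)\le-\mathbb E\ln\varphi(Y^++\xi)\le h(Y^+|V)+T\big(\epsilon/t+2\sqrt{\epsilon/t}\big).$$
By data processing,
$$h(Y^+|V)=I(S;Y^+|V)+h(Y^+|S,V)\le I(S;Y|V)+T\ln\big(\pi e(1+t)\big).$$
Subtracting $h(\tilde Y|S,V)=T\ln(\pi e)$, we obtain
$$I(S;\tilde Y|V)-I(S;Y|V)\le T\big(t+\epsilon/t+2\sqrt{\epsilon/t}\big).$$
Take $t=\epsilon^{1/3}$, or let $t\to0$ if $\epsilon=0$. ∎

By (2) it suffices to treat $D=2$. Suppose a sequence of codes has vanishing error and sum rate $R\ge C_0-\delta K$. Here $\delta<1/2$ will be chosen below, and $K$ is large enough that $2\sqrt K\le\delta K$. Write the second hop as $Y'=H'X'+Z'$. Given the message vector $W$, the relay blocks $X'_m$ are independent.

**Step 1: the relays forward little noise.** Lemma 1 and Fano's inequality give
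$$I(X';Y'|W)=I(X';Y')-I(W;Y')\le2\delta KT+o(T).$$
Let $r_m[t]$ be the distance from column $m$ of $H'[t]$ to the span of the later columns, so that $r_m^2\sim\mathrm{Gamma}(m)$. Expand $I(X';Y'|W)$ by the chain rule. In term $m$, subtract the earlier inputs and project away the later columns. This yields
$$\sum_mI(X'_m;\,r_mX'_m+N_m\mid W)\le2\delta KT+o(T),\tag{9}$$
where the $N_m$ are fresh white noises and products are taken slot by slot.

Put $\sigma[t]=\|H'[t]\|$ and $V_m=\sigma X'_m+N_m$. The output $Y'$ can be simulated from $V=(V_m)_m$ by applying $H'/\sigma$ and adding noise. So $W$ is decodable from $V$.

Fix an integer $j\ge1$. Obtain $U_m$ from $V_m/\sigma$ by adding independent Gaussian noise of variance $1/(jr_m^2)$ in each slot. Adding independent noise cannot decrease differential entropy, so
$$I(X'_m;V_m|W)\le I(X'_m;U_m|W)+T\,\mathbb E\ln\Big(1+\frac{\sigma^2}{jr_m^2}\Big).$$
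The block $U_m$ can be simulated from $j$ conditionally independent copies of $r_mX'_m+N_m$. Hence the first term on the right is at most $j$ times term $m$ of (9).

For the second term, use $\ln(1+x)\le4x^{1/4}$ and
$$\mathbb E(\sigma/r_m)^{1/2}\le(\mathbb E\sigma)^{1/2}(\mathbb Er_m^{-1})^{1/2}=O\big((K/m)^{1/4}\big).$$
Here $\mathbb Er_m^{-1}=\Gamma(m-\frac12)/\Gamma(m)=O(m^{-1/2})$. Also $\sum_m(K/m)^{1/4}\le4K/3$. Thus, for an absolute constant $c_1$,
$$\frac1{KT}\sum_mI(Y_m;V_m|W)\le\epsilon_0+o(1),\qquad\epsilon_0=2j\delta+c_1j^{-1/4}.\tag{10}$$

**Step 2: small sets of sources have low rate.** Let $|J|=s=\lfloor K/90\rfloor$, and take $K$ large enough that $s\ge\ln K$. Since $\mathbb Ee^{b/2}\le K2^s$, we have $\mathbb Eb\le4s$. Lemma 4 gives
$$I(W_J;\tilde Y|W_{J^c})\le Ts\ln(12sP).$$
The $V_m$ are independent given $(W,\tilde Y)$. By Fano's inequality, the source rates satisfy
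$$T\sum_{k\in J}R_k\le Ts\ln(12sP)+\sum_mI(W_J;V_m|\tilde Y,W_{J^c})+o(T).$$
For fixed values of $W_{J^c}$ and the fading, Lemma 4 and data processing give
$$I(W_J;V_m|\tilde Y)=I(W_J;V_m)-I(\tilde Y;V_m)\le I(S_m;V_m)-I(\tilde Y_m;V_m).$$
Apply Lemma 5, the concavity of $f$, and (10). We get
$$\sum_{k\in J}R_k\le s\ln(12sP)+Kf(\epsilon_0)+o(1).$$
Average over all $J$ of size $s$. Since $12s\le K/e^2$ and $K/s\le180$,
$$R\le K\ln(KP)-2K+180Kf(\epsilon_0)+o(1)\le C_0-K+180Kf(\epsilon_0)+o(1).$$
Choose $j$ large and then $\delta<1/2$ small, so that $180f(\epsilon_0)\le1/2$. These choices do not depend on $K$ or $P$. Then $R\le C_0-K/2+o(1)$, a contradiction. ∎

## 5. The lower bound in Theorem 3

As in [1], we combine monomials in the channel gains with lattice computation [11]. The new ingredient is to match each gain along a circle that need not be centred at zero. This avoids the penalty caused by weak gains. Put $c=1/32$.

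**Lemma 6.** There is a random pair $(a,r)\in\mathbb C\times[c,\infty)$ such that $a+re^{i\vartheta}\sim\mathcal{CN}(0,1)$, where $\vartheta$ is an independent uniform phase.

*Proof.* We give $a$ a uniform phase, so it suffices to make $u=|a+re^{i\vartheta}|^2$ have density $e^{-u}$.

For $0<s<B$, take $r=(\sqrt B+\sqrt s)/2$ and $|a|=(\sqrt B-\sqrt s)/2$. Then $u$ has density $1/\big(\pi\sqrt{(u-s)(B-u)}\big)$ on $(s,B)$. Mix these circles with a weight $\phi(s)\,ds\,dB$ on $(0,c^2)\times(1,2)$. All their radii are at least $1/2$, and the resulting density is
$$\rho(u)=w(u)\int_0^{\min(u,c^2)}\frac{\phi(s)\,ds}{\sqrt{u-s}},\qquad
w(u)=\frac2\pi\Big(\sqrt{(2-u)_+}-\sqrt{(1-u)_+}\Big)\le\frac2\pi .$$

On $[0,1/4]$ define
$$\Phi(u)=\frac{e^{-u}}{w(u)}=\frac\pi2e^{-u}\big(\sqrt{2-u}+\sqrt{1-u}\big).$$
Differentiation shows that $-2\Phi(0)\le\Phi'\le0$. Choose
$$\phi(s)=\frac1\pi\Big(\frac{\Phi(0)}{\sqrt s}+\int_0^s\frac{\Phi'(v)}{\sqrt{s-v}}\,dv\Big).$$
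On $(0,1/4]$ we then have $0\le\phi(s)\le1.21/\sqrt s$ and $\int_0^u\phi(s)(u-s)^{-1/2}ds=\Phi(u)$.

Hence $\rho(u)=e^{-u}$ for $u\le c^2$, and $\rho(u)\le e^{-u}$ for $u\le1/4$. For $1/4\le u\le2$,
$$\rho(u)\le\frac2\pi\cdot\frac{2.42\,c}{\sqrt{1/4-c^2}}<0.1<e^{-u}.$$
For $u>2$ we have $\rho(u)=0$. So $e^{-u}-\rho(u)$ is nonnegative and supported on $[c^2,\infty)$. Supply this remainder by circles centred at zero, with radius $\sqrt u$. ∎

**A lattice.** For any $d>0$, every Euclidean space contains a lattice $\Lambda$ with minimum distance at least $d$ and covering radius at most $2d$. We recall Rogers' greedy argument [12]. Start with a cubic lattice of spacing $d$. While some point of $\frac12\Lambda$ is at distance at least $d$ from $\Lambda$, adjoin it. Each step halves the covolume and keeps the minimum distance at least $d$, so the process stops. The covering radius $\varrho$ then satisfies $\varrho\le\varrho/2+d$.

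**The schedule.** We may assume $P>2^{20}$. Put $q=\lfloor\sqrt P/512\rfloor$, so that $q^2\ge2^{-20}P$.

Fix an integer $N\ge2$ and put $L=N^{K^2}$. For each link $e=(m,k)$, independently draw $(a_e,r_e,\vartheta_e)$ from Lemma 6. Index the slots of a frame by $\ell\in\mathbb Z_N^{K^2}$, and set
$$h_e[\ell]=a_e+r_e\zeta_e[\ell],\qquad\zeta_e[\ell]=\exp\big(i\vartheta_e+2\pi i\ell_e/N\big).$$
Every slot has law $\mu$. Condition on $|a_e|,r_e\le\kappa$ for all $e$. For large $\kappa$, Lemma 2 applies with $\eta$ as small as we wish.

The vectors $\chi_\alpha=L^{-1/2}\prod_e\zeta_e^{\alpha_e}$, for $\alpha\in\{0,\dots,N-1\}^{K^2}$, form an orthonormal basis of $\mathbb C^L$. Write
$$\prod_e(r_e/c)^{\alpha_e}=2^{n_\alpha}\gamma_\alpha,\qquad n_\alpha\in\mathbb Z,\quad 1\le\gamma_\alpha<2,$$
and define $b_\alpha=L^{-1/2}2^{-n_\alpha}\prod_e(h_e/c)^{\alpha_e}$. Then
$$b_\alpha\in\gamma_\alpha\chi_\alpha+\operatorname{span}\{\chi_\beta:\beta\le\alpha,\ \beta\ne\alpha\},\tag{11}$$
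where $\le$ is componentwise. If $\alpha_e\le N-2$, then
$$(h_e/c)\,b_\alpha=2^{\,n_{\alpha+1_e}-n_\alpha}\,b_{\alpha+1_e}.\tag{12}$$
The multiplier in (12) is an integer because $r_e\ge c$.

The array $(n_\alpha)$ takes finitely many values. Group the $n$ frames by this value. For a value of probability $\pi_0>0$, use $n'=\lfloor(1-\eta)\pi_0n\rfloor$ frames. That many are available except with exponentially small probability. We code separately in each group, using a lattice $\Lambda\subset\mathbb C^{n'}$ as above with $d=4\sqrt{n'}/c$.

**Encoding.** For each $\alpha\in\{0,\dots,N-2\}^{K^2}$, source $k$ has a submessage in $\Lambda/q\Lambda$, a set of size $q^{2n'}$. It chooses a representative $s_{k\alpha}\in\Lambda$ and sends $\sum_\alpha s_{k\alpha}b_\alpha$, using one coordinate of $s_{k\alpha}$ in each frame.

The representatives are chosen in order of decreasing degree $|\alpha|$. By (11), the vector of coefficients of $\chi_\alpha$ is the coordinatewise product $\gamma_\alpha(s_{k\alpha}+v)$, where $v$ is already determined. The covering radius of $q\Lambda$ is at most $2qd$, so this vector can be given norm at most $4qd\le\sqrt{n'P}$. There are at most $L$ such vectors, so the power constraint holds.

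**Decoding.** By (12), the output of receiver $m$, divided by $c$, is $\sum_\beta t_{m\beta}b_\beta$ plus noise. Here
$$t_{m\beta}=\sum_k2^{\,n_\beta-n_{\beta-1_{(m,k)}}}\,s_{k,\beta-1_{(m,k)}}\in\Lambda,$$
with out-of-range terms omitted.

The receiver decodes the $t_{m\beta}$ in order of decreasing degree. At each step it subtracts the terms already decoded, projects on $\chi_\beta$, and divides by $\gamma_\beta$. The noise left has independent Gaussian coordinates of variance at most $c^{-2}$. Its norm is below $d/2=2\sqrt{n'}/c$ except with exponentially small probability, so nearest-point decoding succeeds.

**Invertibility.** For indeterminates $\xi_{mk}$,
$$\sum_\beta2^{-n_\beta}t_{m\beta}\,\xi^\beta=\sum_k\xi_{mk}\sum_\alpha2^{-n_\alpha}s_{k\alpha}\,\xi^\alpha .$$
The polynomial $\det(\xi_{mk})$ is nonzero. So the $t_{m\beta}$ determine the $s_{k\alpha}$, and hence the messages. Once the common randomness is fixed, the $t_{m\beta}$ are deterministic functions of the messages alone.

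The sum rate tends to $K(1-\eta)(1-1/N)^{K^2}\ln q^2$. Apply Lemma 2, and let $\eta\to0$ and then $N\to\infty$. This gives $C_{\rm comp}\ge K\ln q^2\ge K\ln(2^{-20}P)$. ∎
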